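\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\emb}{\hookrightarrow}

\begin{document}

\title{Kato's method by shifting the origin of time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q30, 47D06, 46B70}
\keywords{Kato's method, mild solutions, time weights, admissible operators}

\begin{abstract}
We give a short proof of the abstract version of Kato's method due to Haak
and Kunstmann, for all parameters and without assuming that the semigroup is
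strongly continuous. It consists of one contraction and one inequality for
translates of functions in weighted $L^p$-spaces. The inequality yields both
continuity and uniqueness of the solution, so that interpolation spaces and
decay rates for the semigroup are not needed. We also derive the accompanying
necessary and sufficient conditions for the hypotheses directly from the
definition of the $K$-functional.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Navier--Stokes equations on a domain $\Omega\subseteq\RR^n$.
With the Helmholtz projection $\mathbb P$ and the Stokes operator $A$, they
become the evolution equation
\begin{equation}\tag{NSE}\label{eq:nse}
 v'+Av=-\mathbb P\nabla\cdot(v\otimes v),\qquad v(0)=v_0 .
\end{equation}
In the method of {\sc Fujita} and {\sc Kato} \cite{FK} one solves the
corresponding integral equation in a time-weighted space of functions with
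values in an auxiliary space $Z$, and then returns to the space $X$ of
initial values. See {\sc Weissler} \cite{Weissler} for an early abstract
version and {\sc Cannone} \cite{Cannone} for the connection with Besov spaces.

{\sc Haak} and {\sc Kunstmann} \cite{HK} treat \eqref{eq:nse} as an instance
of the system
\begin{equation}\label{eq:system}
 x'+Ax=BF(Cx,Cx),\qquad x(0)=x_0,
\end{equation}
with unbounded linear operators $B$, $C$ and a bounded bilinear map $F$.
Their main theorem \cite[Theorem~3.1]{HK} provides a unique continuous mild
solution under three linear estimates [A1]--[A3] in weighted $L^p$-spaces,
$2<p\le\infty$. A second theorem \cite[Theorem~3.6]{HK} gives necessary and
sufficient conditions for these estimates. The results of \cite{HK} on rough
data and irregular domains are applications of the two theorems. For later
work on \eqref{eq:nse} in this direction see {\sc Kunstmann} \cite{Kunstmann}
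and {\sc Farwig}, {\sc Giga} and {\sc Hsu} \cite{FGH}.

Our main purpose is a simpler proof of the first theorem
(Theorem~\ref{thm:kato} below). Most of the work in \cite{HK} goes into
continuity in $X$. Results of \cite{HKadm} are used to relate $B$ and $C$ to
real interpolation spaces, the semigroup is estimated between these spaces,
and the fixed point argument is repeated in weighted spaces of continuous
functions. We replace all of this by the following observation: a short piece
of a function, taken away from $t=0$, has small weighted norm once the origin
of time is moved to its left endpoint. For $p<\infty$ this is absolute
continuity of the integral, and for $p=\infty$ it is an effect of the weight.
Applying [A2] to such pieces shows that the truncated Duhamel integrals
converge uniformly in $X$, which gives continuity. The same observation gives
uniqueness, including the case $p=\infty$, where the weighted norm of a
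solution on $(0,h)$ is not assumed to tend to zero with $h$.

The contraction we use is the usual one. The idea of restarting a solution at
a time $a>0$ and letting $a\to0$ is due to {\sc Brezis} \cite{Brezis}. For
unweighted $L^p$-spaces, $p<\infty$, and $C_0$-semigroups, continuity was
deduced from admissibility by {\sc Weiss} \cite[Proposition~2.3]{Weiss}, and
smallness on short intervals is used for this purpose by {\sc Jacob},
{\sc Schwenninger} and {\sc Zwart} \cite[Proposition~5]{JSZ}.
Lemma~\ref{lem:cont} is a weighted relative of these results. The unweighted
case $p=\infty$ is harder and was settled only recently by {\sc Arora},
{\sc Preu\ss ler} and {\sc Schwenninger} \cite{APS}; we do not need it.

We also reprove the second theorem (Theorem~\ref{thm:conditions}). The proof
in \cite{HK} uses equivalent norms on homogeneous interpolation spaces,
reiteration and complex interpolation. Ours uses explicit decompositions in
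the $K$-functional and classical scalar inequalities. We retain from
\cite[Proposition~3.9 and Section~5.2]{HK} the passage between embeddings and
pointwise bounds, and the use of H\"older's inequality for [A2] when the weight
is non-trivial. Related work on observation operators includes the elementary
approach of {\sc Bounit}, {\sc Driouich} and {\sc El-Mennaoui} \cite{BDE} and
the pointwise bounds of {\sc Haak} \cite{Haak}.

Section~\ref{sec:prelim} contains notation and the inequality for translates.
In Section~\ref{sec:kato} we prove Theorem~\ref{thm:kato} and state
Theorem~\ref{thm:conditions}. The latter is proved in
Section~\ref{sec:conditions}, on which the former does not depend.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Analytic semigroups}
Let $-A$ generate a bounded analytic semigroup $T(\cdot)$ on a Banach space
$X$. We do not assume that $A$ is densely defined. Let $X_1$ be $\DD(A)$ with
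the graph norm, $X^\flat$ its closure in $X$, and $X_{-1}=(I+A)X$ the
extrapolation space. Extensions of $A$ and $T(t)$ are denoted by the same
letters. We use only the basic properties of such semigroups
\cite[Section~2.1]{Lunardi}. The semigroup is bounded on $X_1$, $X$ and
$X_{-1}$, and strongly continuous on $X^\flat$. The map
$T:(0,\infty)\to B(X_{-1},X_1)$ is smooth, has derivative $-AT(\cdot)$, and is
bounded on $[h,\infty)$ for each $h>0$. In Section~\ref{sec:conditions} we also
need
\begin{equation}\label{eq:analytic}
 \sup_{t>0}\norm{t^kA^kT(t)}_{X\to X}<\infty,\qquad
 \xi-T(t)\xi=A\int_0^tT(s)\xi\,ds
\end{equation}
for $k=1,2$ and $\xi\in X_{-1}$.

\subsection*{Weighted spaces}
Let $r\in[1,\infty]$ and $\beta\ge0$ with $\beta+1/r>0$. For an interval
$J\subseteq\RR_+$ and a Banach space $Y$, the space $L^r_\beta(J,Y)$ has the
norm $\norm{t\mapsto t^\beta f(t)}_{L^r(J,Y)}$. Functions are extended by zero
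when necessary, and we write $f_a:=f(a+\cdot)$ for $a\ge0$. We call $f$
\emph{small at $0$} if
\[
 \norm{f}_{L^r_\beta((0,h),Y)}\to0\qquad(h\to0).
\]
This holds if $f$ is bounded near $0$, and for every $f\in L^r_\beta$ if
$r<\infty$.

\begin{lemma}\label{lem:shift}
Let $f\in L^r_\beta(\RR_+,Y)$.
\begin{enumerate}
\item[(a)] For every $a>0$, the translate $f_a$ is small at $0$.
\item[(b)] If $f$ is small at $0$, then
 $\sup_{a\ge0}\norm{f_a}_{L^r_\beta((0,h),Y)}\to0$ as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s/(a+s)\le h/(a+h)$ for $0<s<h$, we have
\begin{equation}\label{eq:shift}
 \norm{f_a}_{L^r_\beta((0,h),Y)}
 \le\Bigl(\frac{h}{a+h}\Bigr)^{\beta}\,\norm{f}_{L^r_\beta((a,a+h),Y)} .
\end{equation}
If $r<\infty$, the second factor tends to $0$ uniformly in $a$. If $r=\infty$,
then $\beta>0$ and the first factor gives (a). For (b), the first factor is at
most $h^{\beta/2}$ when $a\ge\sqrt h$, and the second is at most the norm of $f$
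on $(0,\sqrt h+h)$ when $a<\sqrt h$.
\end{proof}

\section{Abstract Kato method}\label{sec:kato}

Let $Z$ and $W$ be Banach spaces and $B\in B(W,X_{-1})$. Let $C$ be a closed
operator from $X$ to $Z$ which is bounded on $X_1$, and let $F:Z\times Z\to W$
be bounded and bilinear. Throughout we fix
\[
 \tau\in(0,\infty],\qquad p\in(2,\infty],\qquad \al\ge0,\qquad
 \si:=\al+1/p\in(0,1/2),
\]
and we put
\[
 E_\eta:=L^p_\al((0,\eta),Z),\qquad U_\eta:=L^{p/2}_{2\al}((0,\eta),W).
\]
As $2\si<1$, H\"older's inequality shows that each $u\in U_\eta$ is integrable
on bounded subintervals of $(0,\eta)$. For such $u$ and $\xi\in X$ let
$\Psi\xi:=CT(\cdot)\xi$ and
\[
 \Phi u(t):=\int_0^tT(t-s)Bu(s)\,ds,\qquad
 \Lambda u(t):=\int_0^tCT(t-s)Bu(s)\,ds .
\]
The first integral always exists in $X_{-1}$; the second is taken in $Z$. A
\emph{solution} of \eqref{eq:system} on $[0,\eta)$ is a function
$x\in C([0,\eta),X^\flat)$ such that $x(t)\in\DD(C)$ almost everywhere,
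$Cx\in E_\eta$, and
\begin{equation}\label{eq:mild}
 x=T(\cdot)x_0+\Phi F(Cx,Cx).
\end{equation}

\begin{theorem}[{\cite[Theorem~3.1]{HK}}]\label{thm:kato}
Suppose that the following maps are well defined and bounded:
\begin{enumerate}
\item[{\rm[A1]}] $\Psi:X\to E_\tau$,
\item[{\rm[A2]}] $\Phi:U_\tau\to L^\infty((0,\tau),X)$,
\item[{\rm[A3]}] $\Lambda:U_\tau\to E_\tau$.
\end{enumerate}
Then for each $x_0\in X^\flat$ there is $\eta\in(0,\tau]$ such that
\eqref{eq:system} has a solution on $[0,\eta)$. If $\norm{x_0}_X$ is small
enough, one can take $\eta=\tau$. On any interval $[0,\eta)$ with
$\eta\le\tau$ there is at most one solution.
\end{theorem}

Let $M>0$ be a common bound for $F$ and for those of the three maps that are
assumed to be bounded. Extending inputs by zero, we see that the same bound
works with any $\eta\le\tau$ in place of $\tau$. The return from $Z$ to $X$ is
provided by the next lemma.

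\begin{lemma}\label{lem:cont}
Assume {\rm[A2]}, let $\eta\le\tau$, and let $u\in U_\eta$ be small at $0$. Then
$\Phi u\in C([0,\eta),X^\flat)$. Whenever the integral $\Lambda u(t)$ exists,
we have $\Phi u(t)\in\DD(C)$ and $C\Phi u(t)=\Lambda u(t)$.
\end{lemma}

\begin{proof}
Let $0\le a<b<t<\eta$ and $w:=\one_{(0,b-a)}u_a$. After time $b-a$ the function
$\Phi w$ is an orbit of the semigroup, so it is continuous in $X$ on
$(b-a,\tau)$. The essential bound [A2] therefore holds at the point $t-a$, where
it reads
\begin{equation}\label{eq:piece}
 \Bigl\|\int_a^bT(t-s)Bu(s)\,ds\Bigr\|_X\le M\norm{u_a}_{U_{b-a}} .
\end{equation}
By dominated convergence, the truncated integrals
\[
 \Phi^hu(t):=\int_0^{\max\{t-h,0\}}T(t-s)Bu(s)\,ds,\qquad h>0,
\]
are continuous functions $[0,\eta)\to X_1$. For $0<k<h$,
\eqref{eq:piece} and Lemma~\ref{lem:shift}\,(b) give
\[
 \sup_{0\le t<\eta}\norm{\Phi^ku(t)-\Phi^hu(t)}_X
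 \le M\sup_{a\ge0}\norm{u_a}_{U_h}\to0\qquad(h\to0).
\]
Hence $\Phi^hu$ converges uniformly in $X^\flat$. The limit is $\Phi u$, because
this is the pointwise limit in $X_{-1}$. If $\Lambda u(t)$ exists, then
$C\Phi^hu(t)\to\Lambda u(t)$, and the last assertion follows since $C$ is
closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kato}]
\emph{(Existence)}
For $\xi\in X^\flat$ the function $\Psi\xi$ is small at $0$. Indeed, it is
bounded if $\xi\in X_1$, and the general case follows from [A1] by density.
Put $\eps:=1/(4M^2)$ and
\[
 O_\eta:=\{\xi\in X^\flat:\ \norm{\Psi\xi}_{E_\eta}<\eps/2\},
 \qquad 0<\eta\le\tau .
\]
These sets are open in $X^\flat$. Each $\xi\in X^\flat$ lies in $O_\eta$ for all
small $\eta$, and it lies in $O_\tau$ if $\norm{\xi}_X<\eps/(2M)$.

Let $N(z):=\Lambda F(z,z)$. Bilinearity, H\"older's inequality and [A3] yield
\begin{equation}\label{eq:lip}
 \norm{N(z)-N(\tilde z)}_{E_h}
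 \le M^2\bigl(\norm{z}_{E_h}+\norm{\tilde z}_{E_h}\bigr)
        \norm{z-\tilde z}_{E_h},\qquad 0<h\le\tau .
\end{equation}
So for $\xi\in O_\eta$ the map $z\mapsto\Psi\xi+N(z)$ sends the closed
$\eps$-ball of $E_\eta$ into itself and has Lipschitz constant at most $1/2$
there. Its fixed point
\begin{equation}\label{eq:fix}
 z=\Psi\xi+N(z)
\end{equation}
depends continuously on $\xi$. By \eqref{eq:lip} with $\tilde z=0$, it
satisfies $\norm{z}_{E_h}\le2\norm{\Psi\xi}_{E_h}$ for all $h\le\eta$. Thus $z$,
and with it $F(z,z)\in U_\eta$, is small at $0$.

\smallskip
\emph{(Continuity)}
By Lemma~\ref{lem:cont} and \eqref{eq:fix}, the function
\[
 S_\eta(\xi):=T(\cdot)\xi+\Phi F(z,z)
\]
belongs to $C([0,\eta),X^\flat)$ and satisfies $CS_\eta(\xi)=z$. Hence it is a
solution with initial value $\xi$. By [A2] it depends continuously on
$\xi\in O_\eta$ in the supremum norm.

\smallskip
\emph{(Uniqueness)}
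Call a solution $x$ \emph{regular} if $Cx$ is small at $0$. The solutions
$S_\eta(\xi)$ are regular. If $x$ is any solution on $[0,\eta)$ and $0<a<\eta$,
splitting the integral in \eqref{eq:mild} at $a$ shows that $x(a+\cdot)$ is a
solution on $[0,\eta-a)$ with initial value $x(a)$. It is regular by
Lemma~\ref{lem:shift}\,(a).

Two regular solutions $x$, $\tilde x$ on $[0,\eta)$ with the same initial value
coincide. Otherwise let $a\in[0,\eta)$ be maximal with $x=\tilde x$ on $[0,a]$.
Then $z:=Cx(a+\cdot)$ and $\tilde z:=C\tilde x(a+\cdot)$ are small at $0$, and by
Lemma~\ref{lem:cont} both satisfy \eqref{eq:fix} with $\xi=x(a)$. For small $h$,
\eqref{eq:lip} forces $z=\tilde z$ in $E_h$. Hence $x=\tilde x$ on $[0,a+h)$, a
contradiction.

It remains to see that every solution $x$ on $[0,\eta)$ is regular, which is
only an issue for $p=\infty$. Choose $\delta<\eta$ with $x_0\in O_\delta$. For
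small $a>0$ we have $a+\delta<\eta$ and $x(a)\in O_\delta$, so the preceding
paragraph gives
\[
 x(a+\cdot)=S_\delta(x(a))\quad\text{on }[0,\delta).
\]
Letting $a\to0$ we obtain $x=S_\delta(x_0)$ on $[0,\delta)$. Thus $x$ is regular.
\end{proof}

\subsection*{Conditions for [A1]--[A3]}
For injective $A$, let $\dot X_1=A^{-1}X$ and $\dot X_{-1}=AX$ be the
homogeneous spaces, normed so that $A:\dot X_1\to X$ and $A:X\to\dot X_{-1}$ are
isometric isomorphisms. As in \cite[Section~3]{HK}, they are realised in a
common extrapolation space on which $A$ and $T(\cdot)$ act, and
$X_1=X\cap\dot X_1$, $X_{-1}=X+\dot X_{-1}$. We write
$L^r_*:=L^r(\RR_+,dt/t)$. The real interpolation space $(Y_0,Y_1)_{\theta,r}$ is
defined by the norm $\norm{t^{-\theta}K(t,\xi;Y_0,Y_1)}_{L^r_*}$, where
\[
 K(t,\xi;Y_0,Y_1)
 :=\inf\{\norm{\xi_0}_{Y_0}+t\norm{\xi_1}_{Y_1}:\ \xi=\xi_0+\xi_1\}.
\]

\begin{theorem}[{\cite[Theorem~3.6]{HK}}]\label{thm:conditions}
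In {\rm(a)} and {\rm(b)}, let $\tau=\infty$ and let $A$ be injective, so that
the homogeneous spaces are defined.
\begin{enumerate}
\item[(a)] Condition {\rm[A1]} implies that $C:X_1\to Z$ is bounded for the norm
 of $(X,\dot X_1)_{\si,1}$. The two properties are equivalent if
 $X\emb(\dot X_{-1},\dot X_1)_{1/2,p}$.
\item[(b)] Condition {\rm[A2]} implies that $B$ maps $W$ boundedly into
 $(\dot X_{-1},X)_{2\si,\infty}$. The two properties are equivalent if $\al>0$,
 or if $\al=0$ and $(\dot X_{-1},\dot X_1)_{1/2,p/2}\emb X$.
\item[(c)] Let $\ga\in(0,1)$ and $\norm{CT(t)B}_{W\to Z}\le c\,t^{-\ga}$ on
 $(0,\tau)$. Let $q\ge1$ and $\beta$ satisfy $\beta+\ga+1/q=1+\si$ and
 \begin{equation}\label{eq:range}
  q\le p,\qquad \beta+1/q<1,\qquad \al\le\beta,\qquad
  \al<\beta\ \text{ if }p=\infty .
 \end{equation}
 Then $\Lambda:L^q_\beta((0,\tau),W)\to E_\tau$ is bounded, and the integral
 defining it converges absolutely almost everywhere.
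\end{enumerate}
\end{theorem}

In \cite{HK}, part (c) is printed with $\al,\beta>0$ in place of
\eqref{eq:range}. Nothing is lost in our formulation: the assertion is false
whenever \eqref{eq:range} fails, see Remark~\ref{rem:sharp}. The proof also
gives the following fact, which is implicit in \cite{HK}. In particular, it does
not matter in which sense the integral in [A3] is understood.

\begin{corollary}\label{cor:A3}
For every $\tau\in(0,\infty]$, conditions {\rm[A1]} and {\rm[A2]} imply
{\rm[A3]}, with absolute convergence of the integral almost everywhere.
\end{corollary}

\section{Proof of Theorem~\ref{thm:conditions}}\label{sec:conditions}

We write $\lesssim$ for inequalities with a constant independent of the times,
vectors and inputs involved. Parts (a) and (b) both pass through pointwise
bounds, which come from a single identity.

\begin{lemma}\label{lem:pointwise}
Conditions {\rm[A1]} and {\rm[A2]} imply, respectively,
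\begin{align}
 \norm{CT(t)}_{X\to Z}&\lesssim t^{-\si},&&0<t<\tau,\label{eq:PC}\\
 \norm{T(t)B}_{W\to X}&\lesssim t^{2\si-1},&&0<t<\tau.\label{eq:PB}
\end{align}
\end{lemma}

\begin{proof}
Let $0<t<\tau$. Integrating the derivative of $s\mapsto sT(s+t)$ gives
\[
 tT(2t)=\int_0^tT(s)T(t)\,ds-\int_0^tsT(s)AT(t)\,ds
 \quad\text{in }B(X_{-1},X_1).
\]
By [A1] and H\"older's inequality,
$\int_0^t\norm{CT(s)\xi}_Z\,ds\lesssim t^{1-\si}\norm{\xi}_X$. Hence
\[
 t\norm{CT(2t)\xi}_Z
 \lesssim t^{1-\si}\bigl(\norm{T(t)\xi}_X+t\norm{AT(t)\xi}_X\bigr)
 \lesssim t^{1-\si}\norm{\xi}_X .
\]
Now assume [A2]. For $w\in W$ the identity says that
\[
 tT(2t)Bw=T(t)\Phi u(t)-tAT(t)\Phi\tilde u(t),
\]
where $u:=\one_{(0,t)}w$ and $\tilde u(s):=(1-s/t)u(s)$. Both inputs are bounded
and have norm $\lesssim t^{2\si}\norm{w}_W$ in $U_\tau$. By
Lemma~\ref{lem:cont} the bound [A2] holds for them at the point $t$, and
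\eqref{eq:PB} follows.
\end{proof}

In the next two subsections $A$ is injective and $\tau=\infty$. We abbreviate
\begin{gather*}
 K_+(t,\xi):=K(t,\xi;X,\dot X_1),\qquad K_-(t,\xi):=K(t,\xi;\dot X_{-1},X),\\
 \kappa(t,\xi):=t^{-1}K(t^2,\xi;\dot X_{-1},\dot X_1).
\end{gather*}
The norm of $(\dot X_{-1},\dot X_1)_{1/2,r}$ is then
$2^{1/r}\norm{\kappa(\cdot,\xi)}_{L^r_*}$. Applying the bounds for
$t^kA^kT(t)$, $k=0,1,2$, to the two summands of a decomposition of $\xi$, we get
\begin{equation}\label{eq:K}
\begin{gathered}
 t\norm{AT(t)\xi}_X\lesssim K_+(t,\xi),\qquad
 t\norm{T(t)\xi}_X\lesssim K_-(t,\xi),\\
 t\norm{AT(t)\xi}_X\lesssim\kappa(t,\xi).
\end{gathered}
\end{equation}

\subsection{Assumption [A1]}
We first check that the boundedness of $C$ in (a) is equivalent to
\eqref{eq:PC}. For $\xi\in X$ we have
$K_+(s,T(t)\xi)\lesssim\min\{1,s/t\}\norm{\xi}_X$. So $T(t)\xi$ has norm
$\lesssim t^{-\si}\norm{\xi}_X$ in $(X,\dot X_1)_{\si,1}$, which gives one
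implication. Conversely, \eqref{eq:PC} implies that $CT(t)\xi\to0$ as
$t\to\infty$, whence
\begin{equation}\label{eq:tail}
\begin{gathered}
 CT(2t)\xi=2\int_t^\infty CT(s)AT(s)\xi\,ds,\\
 \norm{CT(2t)\xi}_Z\lesssim\int_t^\infty s^{-\si}\norm{AT(s)\xi}_X\,ds .
\end{gathered}
\end{equation}
For $\xi\in X_1$ these integrals converge absolutely down to $t=0$. As $C$ is
closed, the first one tends to $C\xi$, and \eqref{eq:K} yields
$\norm{C\xi}_Z\lesssim\norm{s^{-\si}K_+(s,\xi)}_{L^1_*}$, as required.

In view of Lemma~\ref{lem:pointwise}, it remains to deduce [A1] from
\eqref{eq:PC} and the embedding of $X$. By \eqref{eq:tail} and \eqref{eq:K},
\[
 t^\si\norm{CT(2t)\xi}_Z
 \lesssim\int_1^\infty\rho^{-\si}\kappa(\rho t,\xi)\,\frac{d\rho}{\rho}.
\]
Minkowski's inequality in $L^p_*$ now gives
$\norm{\Psi\xi}_{E_\infty}\lesssim\norm{\kappa(\cdot,\xi)}_{L^p_*}
\lesssim\norm{\xi}_X$. This proves~(a).\qed

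\subsection{Assumption [A2]}
The boundedness of $B$ in (b) means that
$K_-(t,Bw)\lesssim t^{2\si}\norm{w}_W$. This implies \eqref{eq:PB} by
\eqref{eq:K}. It also follows from \eqref{eq:PB}, since the identity in
\eqref{eq:analytic} gives
\[
 K_-(t,Bw)\le\int_0^t\norm{T(s)Bw}_X\,ds+t\norm{T(t)Bw}_X .
\]
In view of Lemma~\ref{lem:pointwise}, it remains to deduce [A2] from
\eqref{eq:PB} in the two cases. Let $r:=p/2$, $u\in U_\infty$ and $t>0$.

If $\al>0$, H\"older's inequality yields
\[
 \norm{\Phi u(t)}_X\lesssim
 \norm{s\mapsto(t-s)^{2\si-1}s^{-2\al}}_{L^{r'}(0,t)}\,\norm{u}_{U_\infty}.
\]
The numbers $1-2\si$ and $2\al$ are positive and have sum $1/r'$. So the first
factor is finite and independent of $t$.

If $\al=0$, then $1<r<\infty$ and $2\si=1/r$. Put
$g(s):=\one_{(0,t)}(s)u(t-s)$. For $h>0$ we write $\Phi u(t)=\xi_0+\xi_1$ with
\begin{align*}
 \xi_0&:=\int_0^h\bigl(T(s)-T(h)\bigr)Bg(s)\,ds
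        =A\int_0^h\!\!\int_s^hT(\rho)Bg(s)\,d\rho\,ds,\\
 \xi_1&:=\int_0^\infty T(\max\{s,h\})Bg(s)\,ds .
\end{align*}
By \eqref{eq:PB} we have
$\norm{\xi_0}_{\dot X_{-1}}\lesssim h^{1/r}\int_0^h\norm{g(s)}_W\,ds$, and with
\eqref{eq:analytic} also $\norm{AT(s)B}_{W\to X}\lesssim s^{1/r-2}$. Therefore
\begin{align*}
 \kappa(h,\Phi u(t))
 &\le h^{-1}\norm{\xi_0}_{\dot X_{-1}}+h\norm{A\xi_1}_X\\
 &\lesssim\int_0^\infty\max\{\rho,1\}^{1/r-2}\,h^{1/r}\norm{g(\rho h)}_W\,d\rho .
\end{align*}
The function $h\mapsto h^{1/r}\norm{g(\rho h)}_W$ has norm
$\rho^{-1/r}\norm{u}_{U_t}$ in $L^r_*$, and
$\max\{\rho,1\}^{1/r-2}\rho^{-1/r}$ is integrable over $\RR_+$. The assumed
embedding and Minkowski's inequality give
\[
 \norm{\Phi u(t)}_X\lesssim\norm{\kappa(\cdot,\Phi u(t))}_{L^r_*}
 \lesssim\norm{u}_{U_t}.
\]

In both cases $\Phi u$ is measurable in $X$, being the pointwise limit of the
continuous functions $\Phi^hu$. This follows from absolute convergence if
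$\al>0$, and from the last estimate applied to $\one_{(t-h,t)}u$ if $\al=0$.
This proves~(b).\qed

\subsection{Assumption [A3]}
We use the standard logarithmic change of variables. For
$u\in L^q_\beta((0,\tau),W)$ let $G(\log s):=s^{\beta+1/q}\norm{u(s)}_W$, so that
$\norm{G}_{L^q(\RR)}=\norm{u}_{L^q_\beta}$. Substituting $s=te^{-y}$ and using
$\beta+\ga+1/q=1+\si$, we obtain
\[
 t^\si\int_0^t(t-s)^{-\ga}\norm{u(s)}_W\,ds=(k*G)(\log t),
\]
where
\[
 k(y):=\one_{(0,\infty)}(y)\,(1-e^{-y})^{-\ga}e^{-\delta y},\qquad
 \delta:=1-\beta-1/q>0 .
\]
We have to show that convolution with $k$ is bounded $L^q(\RR)\to L^p(\RR)$.
Define $m\in[1,\infty)$ by
\[
 1/m:=1+1/p-1/q=\ga+\beta-\al .
\]
If $\al<\beta$, then $\ga m<1$, so $k\in L^m(\RR)$ and Young's inequality
applies. If $\al=\beta$, then $1<q<p<\infty$ and $1/q-1/p=1-\ga$. Under these
conditions the Hardy--Littlewood--Sobolev inequality
\cite[Chapter~V, Theorem~1]{Stein} states that convolution with $|y|^{-\ga}$ is
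bounded $L^q(\RR)\to L^p(\RR)$. As $k(y)\lesssim|y|^{-\ga}$, this
proves~(c).\qed

\begin{proof}[Proof of Corollary~\ref{cor:A3}]
Lemma~\ref{lem:pointwise} gives
\[
 \norm{CT(t)B}\le\norm{CT(t/2)}\,\norm{T(t/2)B}\lesssim t^{\si-1},
 \qquad 0<t<\tau.
\]
Apply (c) with $\ga=1-\si$, $q=p/2$ and $\beta=2\al$.
\end{proof}

\begin{remark}\label{rem:sharp}
The conditions \eqref{eq:range} are necessary for (c). Let $A$ be multiplication
by $\lambda$ on $X=L^1(\RR_+,d\lambda)$, and let $W=Z=\CC$,
$Bw=\lambda^{\ga-1}w$ and $Cf=\int_0^\infty f\,d\lambda$. Then
$CT(t)B=\Gamma(\ga)t^{-\ga}$. By translation invariance, the conclusion of (c),
for any $\tau$, is equivalent to the boundedness of convolution with $k$ from
$L^q(\RR)$ to $L^p(\RR)$. Testing with $\one_{(0,\ell)}$ gives $q\le p$ as
$\ell\to\infty$ and $\al\le\beta$ as $\ell\to0$. For $p<\infty$, the choice
$\ell=1$ gives $\delta>0$. For $p=\infty$, boundedness means that
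$k\in L^{q'}(\RR)$, which requires $\al<\beta$ and $\delta>0$.
\end{remark}

\end{document}
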